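\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfa}{\mathfrak{a}}

\title{\bf A short proof of the tail estimates for the stationary\\ stochastic six vertex model and ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landon and Sosoe proved tail estimates with exponent $\frac32$ for the height function of the stationary stochastic six vertex model: bounds from both sides for the right tail, and an upper bound for the left tail. We give a short, self-contained proof of their theorem. Each tail is obtained from the Rains--EJS identity and one application of an inequality between three ordered copies of the model. Neither the microscopic concavity coupling nor any estimate on the location of a second class particle is needed.

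The argument removes their restriction $\delta_2<\frac12$, and it determines the positive exponential moments of the height function up to a factor independent of the size of the system. Their estimates for the current and the second class particle of the ASEP follow as consequences.
\end{abstract}

\section{Introduction}

The stochastic six vertex model (S6V) of Gwa and Spohn \cite{GS} is a random ensemble of up-right paths which can be sampled one vertex at a time. It belongs to the Kardar--Parisi--Zhang (KPZ) class \cite{BCG}, and it has the asymmetric simple exclusion process (ASEP) as a limit \cite{Agg17}. With stationary Bernoulli boundary data, the height function along the characteristic direction has fluctuations of cube root order, described asymptotically by the Baik--Rains distribution \cite{Agg18}.

Landon and Sosoe \cite{LS} proved tail estimates on this scale throughout the moderate deviations regime, with constants that stay bounded in the ASEP limit. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 2.3]{LS}, under weaker hypotheses. The proof occupies Sections \ref{sec:eq} to \ref{sec:proof}. Its only outside inputs are the inequalities of Markov, Hoeffding and Paley--Zygmund.

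\subsection{Earlier work on moderate deviations}

\subsubsection{Integrable methods}

For step data, a $q$-Laplace transform of the S6V height function can be expressed through a determinantal point process. This leads to tail bounds \cite{DH24}, to large deviations of the lower tail \cite{DLM}, and to precise asymptotics \cite{GhS}. See \cite{ACG} for related estimates for the ASEP. We use no formulas of this kind.

\subsubsection{Coupling methods}

Bal\'azs and Sepp\"al\"ainen \cite{BS09,BS10} found the order of the current variance of the stationary ASEP by comparing systems of different densities. For exponential last passage percolation, Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} reached exponentially small probabilities by combining couplings with an identity of Rains \cite{Rains}, now called the Rains--EJS identity. Their method was carried to polymers and diffusions in \cite{LS23}, and recently to a general class of lattice recursions in \cite{KSZ}.

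The proof in \cite{LS} joins these two lines of work, and it is the only proof of their theorem that we know. It first constructs a microscopic concavity coupling, which requires $\delta_2\le\frac12$. It then bounds the exit point of a second class particle on both sides, and transfers these bounds to the height function on the characteristic line by further couplings. Separate arguments treat the other directions and the large deviations regime.

Our replacement for these steps rests on a known fact: particles of one class seldom overtake those of another against the drift. For a single particle this appears in \cite[Lemma 4.1]{BS09}, \cite[Lemma A.1]{LS} and \cite{DH24}. Drillick and Haunschmid-Sibitz \cite{DH26} proved a version for many particles, in the strong form of stochastic domination by the blocking measure of \cite{Lig}. Overtaking estimates were used to compare height functions by Quastel and Sarkar \cite{QS} and by Aggarwal, Corwin and Hegde \cite{ACH}. Our Proposition \ref{prop:compare} is an estimate of the same type, with an elementary proof. What we believe to be new is that such an inequality, applied directly to the Rains--EJS identity, gives both tails.

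\section{Definitions and results}

\subsection{Definition of the model}\label{sec:def}

Fix $0<\delta_2<\delta_1<1$ and integers $x,y\ge1$, and let $\Delta_{xy}=\{1,\dots,x\}\times\{1,\dots,y\}$. Each vertex has incoming edges from the south and west, and outgoing edges to the north and east. An edge carries at most one arrow. The \emph{boundary data} specify which edges entering $\Delta_{xy}$ carry arrows. We sample the vertices row by row from the bottom, and from left to right within each row, by the following rules.
\begin{itemize}
\item If zero or two arrows enter a vertex, the same number leave it.
\item A lone vertical arrow goes straight with probability $\delta_1$, and otherwise turns right.
\item A lone horizontal arrow goes straight with probability $\delta_2$, and otherwise turns up.
\end{itemize}
Let $W,S$ count the arrows entering the box on its west and south sides, and let $E,N$ count those leaving on its east and north sides. The \emph{height function} at $(x,y)$ is
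\begin{equation}\label{eq:H}
H=E-S=W-N.
\end{equation}
We write $H^{(a_1,a_2)}$ when the boundary edges are occupied independently, with probability $a_1$ on the west side and $a_2$ on the south side. Put
\[
q=\frac{\delta_2}{\delta_1},\qquad \kappa=\frac{1-\delta_1}{1-\delta_2}.
\]
A pair $(b_1,b_2)\in(0,1)^2$ is called \emph{stationary} if
\begin{equation}\label{eq:stat}
b_1(1-b_2)=\kappa\, b_2(1-b_1).
\end{equation}

\subsection{Results for the stochastic six vertex model}

Fix a stationary pair. Its height function has mean $\mu=yb_1-xb_2$, by Lemma \ref{lem:stat} below. Let $\chi_i=b_i(1-b_i)$ and
\[
X=H^{(b_1,b_2)}-\mu,\qquad T=y(1-\kappa),\qquad x_0=y\,\frac{\chi_1}{\chi_2},\qquad d=|x-x_0|.
\]
By \eqref{eq:stat} we have $x_0=y\kappa\big(\frac{1+\kappa^{-1}\beta_1}{1+\beta_1}\big)^2$ with $\beta_1=b_1/(1-b_1)$, so $x_0$ is the characteristic point of \cite{LS}. We read $v^2/d$ as $+\infty$ when $d=0$.

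\begin{thm}\label{thm:main}
Let $\mfa>0$, and assume that $q\le1-\mfa$ and $\mfa\le b_1,b_2\le1-\mfa$. There are $c,C>0$, depending only on $\mfa$, such that for all $x,y\ge1$ and $v>0$,
\begin{equation}\label{eq:upper}
\pp\big[|X|>v\big]\le C\exp\left(-c\min\left\{\frac{v^{3/2}}{T^{1/2}},\ \frac{v^2}{d},\ v\right\}\right).
\end{equation}
For every $A>0$ there are $c_A,C_A>0$, depending only on $\mfa$ and $A$, such that if $d\le AT^{2/3}$ and $T^{1/3}\le v\le c_AT$, then
\begin{equation}\label{eq:lower}
\pp[X>v]\ge c_A\exp\left(-C_A\frac{v^{3/2}}{T^{1/2}}\right).
\end{equation}
\end{thm}

Let us check that this contains all of \cite[Theorem 2.3]{LS}. That theorem makes the same assumption on the $b_i$. Among its other hypotheses is
\[
\frac{\delta_1\wedge\frac12-\delta_2}{\delta_1\wedge\frac12+\delta_2}\ge\mfa,
\]
which implies $q\le1-\mfa$. Its three conclusions are the cases $v=uT^{1/3}$ listed below.
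\begin{enumerate}
\item[(i)] If $1\le u\le T^{2/3}$, then $v\ge v^{3/2}T^{-1/2}=u^{3/2}$, and so
\[
\pp\big[|X|>uT^{1/3}\big]\le C\e^{-cu^{3/2}}+C\e^{-cu^2T^{2/3}/d}.
\]
\item[(ii)] If $d\le AT^{2/3}$ and $1\le u\le c_AT^{2/3}$, then $v^2/d\ge u^{3/2}/A$. After decreasing $c_A$,
\[
c_A\e^{-C_Au^{3/2}}\le\pp\big[X>uT^{1/3}\big]\le C\e^{-c_Au^{3/2}}.
\]
\item[(iii)] If $d\le C_1T$ and $u\ge\max\{1,C_1\}T^{2/3}$, then the minimum in \eqref{eq:upper} equals $v$, and so
\[
\pp\big[|X|>uT^{1/3}\big]\le C\e^{-cuT^{1/3}}.
\]
\end{enumerate}
The true exponent of the left tail is expected to be $3$. Like \cite{LS}, we obtain only $\frac32$.

For the right tail the proof gives more. For $t\in\rr$ and $s>0$ define
\begin{gather*}
Z_i(t)=1-b_i+b_i\e^t,\qquad F(t)=y\log Z_1(t)-x\log Z_2(t)-\mu t,\\
\Lambda(s)=\max\{F(s),-F(-s)\},\qquad K(s)=\exp\left(\frac{1+\e^s}{1-q}\right).
\end{gather*}

\begin{thm}\label{thm:mgf}
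For every stationary pair, all $x,y\ge1$ and all $s>0$,
\[
\e^{\Lambda(s)}\le\ee\big[\e^{sX}\big]\le2K(s)\,\e^{\Lambda(s)}.
\]
\end{thm}

This identifies the constant in the right tail. It is the same constant that was found for stationary last passage percolation in \cite{EJS}.

\begin{cor}\label{cor:sharp}
Let $\sigma^3=y\chi_1(b_2-b_1)$. Consider a sequence of models satisfying the assumptions of Theorem \ref{thm:main} with a fixed $\mfa$, such that $d=O(T^{2/3})$. If $u\to\infty$ and $u=o(T^{2/3})$, then $u^{-3/2}\log\pp[X>u\sigma]\to-\frac23$.
\end{cor}

\subsection{Results for the ASEP}

In the ASEP on $\zz$, particles attempt jumps to the left at rate $L$ and to the right at rate $R$, and jumps to occupied sites are suppressed. The current $J_\tau(z)$ is the number of particles that start in $(-\infty,0]$ and are in $(z,\infty)$ at time $\tau$, minus the number that start in $(0,\infty)$ and are then in $(-\infty,z]$. We start from i.i.d.\ Bernoulli data of density $b$. Let $Q(\tau)$ be the position of a second class particle started at the origin, with the same Bernoulli data at the other sites. The following is the form that \cite[Theorems 2.4 and 2.5]{LS} take here.

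\begin{thm}\label{thm:asep}
Assume $L>0$, $0\le R\le(1-\mfa)L$ and $\mfa\le b\le1-\mfa$. For $\tau>0$ and $z\in\zz$, put $T=(L-R)\tau$, $z_0=(2b-1)T$ and $d=|z-z_0|$. Then both assertions of Theorem \ref{thm:main} hold for $X=J_\tau(z)-\ee[J_\tau(z)]$. Moreover, for $0\le u\le T$,
\begin{equation}\label{eq:Q}
\pp\big[|Q(\tau)-z_0|>u\big]\le C\e^{-cu^3/T^2}.
\end{equation}
\end{thm}

\subsection{Methods and outline}

Let $X_{r,t}$ be the height function, minus $\mu$, after the west and south Bernoulli variables have been exponentially tilted by $r$ and $t$ respectively. The Rains--EJS identity evaluates $\ee[\e^{(t-r)X_{r,t}}]$. It therefore controls the right tail of $X_{r,t}$ when $r<t$, and the left tail when $r>t$. It says nothing about $X=X_{0,0}$.

In last passage percolation the stationary passage time is exactly the maximum of two passage times, one for each axis, and this gives access to the right tail \cite{EJS}. The S6V has no such formula, but an inequality survives:
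\[
X\le G+\max\{X_{-s,0},X_{0,s}\},
\]
where $G$ has bounded exponential moments. The identity applies to both terms in the maximum, and Theorem \ref{thm:mgf} follows.

For the left tail we use the same inequality with the stationary model as the sparsest of the three, instead of the middle one. It then shows that if $X$ is very negative, either $X_{s,0}$ is very negative or $X_{2s,3s}$ is very positive, outside an event of exponentially small probability. These are exactly the tails that the identity controls.

Section \ref{sec:eq} contains the equilibrium identities and Section \ref{sec:coupling} the comparison inequality. The S6V results are proved in Section \ref{sec:tails}, and the ASEP is treated in Section \ref{sec:asep}. Constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\mfa$ unless stated otherwise. We write $a_+=\max\{a,0\}$.

\section{Equilibrium properties}\label{sec:eq}

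We first rewrite the model as a sequence of operations on words, as is also done in \cite{DH26}. Give the vertical edge entering $(i,j)$ the position $n=x-i+j$, and the horizontal edge entering $(i,j)$ the position $n+1$. The boundary data become a word $\xi\in\{0,1\}^{x+y}$. It lists the south side from right to left, and then the west side from bottom to top.

The horizontal and vertical edges leaving $(i,j)$ have positions $n$ and $n+1$ respectively. Sampling this vertex therefore acts on the letters $n,n+1$ by the \emph{update}
\begin{equation}\label{eq:update}
10\to01\ \text{ with probability }\delta_1,\qquad 01\to10\ \text{ with probability }\delta_2,
\end{equation}
with no change otherwise. The whole box is a deterministic list of $xy$ updates, performed independently. It turns $\xi$ into a word $\xi'$ whose first $y$ letters describe the east side. Thus
\begin{equation}\label{eq:word}
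H(\xi)=\sum_{n\le y}\xi'_n-\sum_{n\le x}\xi_n .
\end{equation}

The next two lemmas are known; see \cite[Lemma A.2]{Agg18} and \cite[Lemma 3.2]{LS}. We include their proofs.

\begin{lem}\label{lem:stat}
For Bernoulli data given by a stationary pair $(a_1,a_2)$, the variable $N$ is binomial with parameters $x$ and $a_2$. In particular $\ee[H^{(a_1,a_2)}]=ya_1-xa_2$.
\end{lem}

\begin{proof}
We show that after every update the letters are independent, with mean $a_1$ for horizontal edges and $a_2$ for vertical edges. If this holds before an update, the updated pair is $10$ with probability
\[
(1-\delta_1)a_2(1-a_1)+\delta_2a_1(1-a_2)=a_1(1-a_2),
\]
by \eqref{eq:stat}. The probabilities of $00$ and $11$ do not change. So the two new letters are independent with means $a_1,a_2$, and they remain independent of the others.
\end{proof}

Define
\[
b_i(t)=\frac{b_i\e^t}{Z_i(t)},\qquad X_{r,t}=H^{(b_1(r),\,b_2(t))}-\mu .
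\]
The function $b_i(t)$ is increasing, $b_i(0)=b_i$, and $b_i'(t)=b_i(t)(1-b_i(t))$. The pair $(b_1(t),b_2(t))$ is stationary for every $t$.

\begin{lem}[Rains--EJS identity]\label{lem:ejs}
For all $r,t\in\rr$ we have $\ee\big[\e^{(t-r)X_{r,t}}\big]=\e^{F(t)-F(r)}$.
\end{lem}

\begin{proof}
Write $H=W-N$. The factor $\e^{(t-r)W}$ changes the west density from $b_1(r)$ to $b_1(t)$, with normalizing constant $(Z_1(t)/Z_1(r))^y$. The new data are stationary, so by Lemma \ref{lem:stat} the new expectation of $\e^{(r-t)N}$ is $(Z_2(r)/Z_2(t))^x$. Multiply these two factors by $\e^{-(t-r)\mu}$.
\end{proof}

The following expansion is the only calculus we need.

\begin{lem}\label{lem:taylor}
Assume $\mfa\le b_1,b_2\le1-\mfa$, and let $\sigma^3=y\chi_1(b_2-b_1)$. Then $cT\le\sigma^3\le T$, and for $|t|\le3$,
\begin{equation}\label{eq:taylor}
F(t)=\tfrac12\chi_2(x_0-x)t^2+\tfrac13\sigma^3t^3+O\big(d|t|^3+Tt^4\big).
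\end{equation}
In particular $|F(t)|\le C(dt^2+T|t|^3)$ for $|t|\le3$. There is also $c_0\in(0,\frac12]$, depending only on $\mfa$, such that
\begin{equation}\label{eq:Lambda}
\Lambda(s)\ge c_0Ts^3\qquad\text{whenever } d\le c_0T\text{ and }0<s\le c_0 .
\end{equation}
\end{lem}

\begin{proof}
Stationarity gives
\begin{equation}\label{eq:gap}
b_2(t)-b_1(t)=(1-\kappa)\,b_2(t)(1-b_1(t))\in[0,1-\kappa].
\end{equation}
This proves the bounds on $\sigma^3$. It also gives $|x_0-y|=y|\chi_1-\chi_2|/\chi_2\le CT$, and hence $|x-y|\le d+CT$.

We have $F'(t)=yb_1(t)-xb_2(t)-\mu$, so $F(0)=F'(0)=0$. Since $y\chi_1=x_0\chi_2$,
\[
F''(0)=\chi_2(x_0-x),\qquad F'''(0)=y\chi_1(1-2b_1)-x\chi_2(1-2b_2)=2\sigma^3+O(d).
\]
Finally $F''''(t)=yP(b_1(t))-xP(b_2(t))$ for a fixed polynomial $P$. By \eqref{eq:gap} this is $O(T+|x-y|)=O(T+d)$, which proves \eqref{eq:taylor}. For \eqref{eq:Lambda}, use $\Lambda(s)\ge\frac12(F(s)-F(-s))$, in which the quadratic terms cancel.
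\end{proof}

\section{Couplings and the comparison inequality}\label{sec:coupling}

\subsection{Basic coupling}

We use the standard basic coupling (see, e.g., \cite{Agg20}). Attach to each update two independent coins, with success probabilities $\delta_1$ and $\delta_2$. Every word showing $10$ at the updated pair uses the first coin, and every word showing $01$ uses the second.

Suppose $\xi\le\eta$ letter by letter. At the updated pair, either the two words agree, or $\xi$ shows $00$, or $\eta$ shows $11$. In each case the order is preserved. We call the positions where $\xi$ and $\eta$ differ \emph{discrepancies}. Their number is conserved.

Suppose that initially there are $k_S$ discrepancies on the south side and $k_W$ on the west side. Let $D$ of them lie in the first $y$ positions at the end. By \eqref{eq:word},
\begin{equation}\label{eq:mono}
H(\eta)-H(\xi)=D-k_S\in[-k_S,k_W].
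\end{equation}
So adding a west arrow raises $H$ by $0$ or $1$, and adding a south arrow cannot raise $H$.

We couple all Bernoulli boundary data by using one uniform random variable for each boundary edge, independently of the coins. Then $X_{r,t}$ is nondecreasing in $r$ and nonincreasing in $t$.

\subsection{A blocking estimate}

\begin{lem}\label{lem:block}
Start from the word with $\ell$ zeros followed by $M-\ell$ ones, and apply any deterministic list of independent updates \eqref{eq:update}. Let $G$ be the number of ones among the first $\ell$ letters of the result. Then $\ee[\e^{sG}]\le K(s)$ for all $s>0$.
\end{lem}

\begin{proof}
For $\omega\in\{0,1\}^M$ consider the unnormalized blocking measure
\[
\pi(\omega)=\prod_{j\le\ell}q^{(\ell-j)\omega_j}\prod_{j>\ell}q^{(j-\ell)(1-\omega_j)} .
\]
Replacing an adjacent pair $01$ by $10$ multiplies $\pi$ by $q=\delta_2/\delta_1$. So $\pi$ is reversible, and hence invariant, for each update. The initial word has weight $1$, so the initial law is at most $\pi$ pointwise. A Markov kernel that fixes $\pi$ preserves this inequality. Therefore
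\[
\ee[\e^{sG}]\le\sum_\omega\pi(\omega)\e^{s(\omega_1+\dots+\omega_\ell)}\le\prod_{i\ge0}(1+\e^sq^i)\prod_{i\ge1}(1+q^i)\le K(s).\qedhere
\]
\end{proof}

No monotonicity of the updates was used here. This is why we need no condition such as $\delta_2\le\frac12$.

\subsection{Comparison of three height functions}

\begin{prop}\label{prop:compare}
Let $\xi\le\zeta\le\eta$ be boundary data with $\zeta=\xi$ on the south side, and let $m\ge0$ be an integer. Take the lowest $m$ discrepancies between $\xi$ and $\eta$ on the west side, or all of them if there are fewer than $m$. Let $k$ be the number of these that are occupied in $\zeta$. Then, in the basic coupling,
\begin{equation}\label{eq:compare}
H(\zeta)\le k+G+\max\{H(\xi),\,H(\eta)-m\},
\end{equation}
where $G\ge0$ satisfies $\ee[\e^{sG}\mid H(\xi),H(\eta)]\le K(s)$ for all $s>0$.
\end{prop}

\begin{proof}
If there are fewer than $m$ west discrepancies, then $H(\zeta)\le H(\xi)+k$ by \eqref{eq:mono}, and we take $G=0$.

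Otherwise let $M$ be the total number of discrepancies between $\xi$ and $\eta$, and put $\ell=k_S+m$. Let $\hat\zeta$ be the word that agrees with $\xi$ at the first $\ell$ discrepancies and with $\eta$ everywhere else. The letterwise maximum $\zeta\vee\hat\zeta$ is obtained from $\zeta$ by adding west arrows. It is also obtained from $\hat\zeta$ by adding $k$ west arrows. By \eqref{eq:mono},
\begin{equation}\label{eq:hat}
H(\zeta)\le H(\zeta\vee\hat\zeta)\le H(\hat\zeta)+k .
\end{equation}

Condition on the entire evolutions of $\xi$ and $\eta$. At each stage, read the letters of the evolving word $\hat\zeta$ at the $M$ current discrepancies, in order. This gives a word $\omega$, which initially has $\ell$ zeros followed by $M-\ell$ ones.

An update whose pair contains at most one discrepancy leaves $\omega$ unchanged. Indeed, it preserves both the order $\xi\le\hat\zeta\le\eta$ and the sum of each word over the pair. If both positions are discrepancies, then $\xi$ shows $00$ and $\eta$ shows $11$, and the update acts by \eqref{eq:update} on two adjacent letters of $\omega$.

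The event on which we conditioned is an intersection of separate conditions on the coins of each update. At updates of the second kind the condition is empty, because neither $\xi$ nor $\eta$ uses a coin there. These coins therefore keep their joint law, and conditionally $\omega$ evolves exactly as in Lemma \ref{lem:block}. For the final word $\omega$, the variable $G=\omega_1+\dots+\omega_\ell$ thus has the stated property.

At the end, the first $D$ discrepancies lie in the first $y$ positions. Since $\hat\zeta=\xi$ on the south side, \eqref{eq:word} and \eqref{eq:mono} give
\[
H(\hat\zeta)-H(\xi)=\omega_1+\dots+\omega_D\le G+(D-\ell)_+=G+\big(H(\eta)-H(\xi)-m\big)_+ .
\]
Together with \eqref{eq:hat}, this is \eqref{eq:compare}.
\end{proof}

The proposition applies to random boundary data by conditioning on them.

\section{Tail estimates for the height function}\label{sec:tails}

\subsection{Right tail: proof of Theorem \ref{thm:mgf}}

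Apply Proposition \ref{prop:compare} with $m=k=0$ to the data with parameters $(r,t)=(-s,0)$, $(0,0)$ and $(0,s)$. These are ordered, and the first two agree on the south side. Using also monotonicity, we get
\[
\max\{X_{-s,0},X_{0,s}\}\le X\le G+\max\{X_{-s,0},X_{0,s}\}.
\]
By Lemma \ref{lem:ejs}, $\ee[\e^{sX_{-s,0}}]=\e^{-F(-s)}$ and $\ee[\e^{sX_{0,s}}]=\e^{F(s)}$. The conditional bound on $G$ now gives
\[
\max\{\e^{-F(-s)},\e^{F(s)}\}\le\ee[\e^{sX}]\le K(s)\big(\e^{-F(-s)}+\e^{F(s)}\big).
\]
This proves the theorem. \qed

\subsection{Left tail}

\begin{prop}\label{prop:left}
For $0<s\le1$ and every integer $m\ge1$,
\[
\pp[X\le-m]\le\e^{-m/128}+K(1)\e^{-m/16}+\e^{-sm/16}\big(\e^{F(3s)-F(2s)}+\e^{-F(s)}\big).
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:compare} to the data $\xi\le\zeta\le\eta$ with parameters $(0,0)$, $(s,0)$ and $(2s,3s)$. It gives
\[
X_{s,0}\le k+G+\max\{X,\,X_{2s,3s}-m\}.
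\]
On the event $\{X\le-m\}$ it follows that
\[
m\le k+G+(X_{2s,3s})_+-X_{s,0}.
\]
So either $k\ge13m/16$, or one of $G$, $X_{2s,3s}$ and $-X_{s,0}$ is at least $m/16$.

Given the boundary data $\xi$ and $\eta$, the west discrepancies are occupied in $\zeta$ independently, each with probability
\[
\rho=\frac{b_1(s)-b_1(0)}{b_1(2s)-b_1(0)} .
\]
Since $(\log b_1')'(t)=1-2b_1(t)\ge-1$, we have $b_1(2s)-b_1(s)\ge\e^{-1}(b_1(s)-b_1(0))$. Hence $\rho\le\frac34$, and Hoeffding's inequality gives $\pp[k\ge13m/16]\le\e^{-m/128}$.

The other three events are bounded by Markov's inequality. We use $\ee[\e^G]\le K(1)$ and, from Lemma \ref{lem:ejs},
\[
\ee[\e^{sX_{2s,3s}}]=\e^{F(3s)-F(2s)},\qquad\ee[\e^{-sX_{s,0}}]=\e^{-F(s)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We have $K(1)\le\e^{4/\mfa}$. By Theorem \ref{thm:mgf} and Lemma \ref{lem:taylor},
\begin{equation}\label{eq:mgf}
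\ee[\e^{sX}]\le C\exp\big(C(ds^2+Ts^3)\big),\qquad0<s\le1 .
\end{equation}

To prove \eqref{eq:upper} we may assume $v\ge1$. Use \eqref{eq:mgf} and Markov's inequality for the right tail. Use Proposition \ref{prop:left} with $m=\lfloor v\rfloor$, and Lemma \ref{lem:taylor}, for the left tail. For all $0<s\le1$ we obtain
\[
\pp[|X|>v]\le C\exp\Big(-\frac{sv}{256}+C(ds^2+Ts^3)\Big).
\]
Take $s=\eps\min\{(v/T)^{1/2},\,v/d,\,1\}$ with $0<\eps\le1$. Then $ds^2+Ts^3\le2\eps sv$. For $\eps$ small enough, depending on $\mfa$, the exponent is at most $-sv/512$. This is \eqref{eq:upper}.

For \eqref{eq:lower}, let $c_0$ be as in \eqref{eq:Lambda} and put $s=(2v/(c_0T))^{1/2}$. The assumption $T^{1/3}\le v\le c_AT$ implies $d\le AT^{2/3}\le Ac_A^{1/2}T$. So if $c_A$ is small enough, then $d\le c_0T$ and $s\le c_0$. Also $sv\ge2v^{3/2}T^{-1/2}\ge2$. Theorem \ref{thm:mgf} and \eqref{eq:Lambda} give
\[
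\ee[\e^{sX}]\ge\e^{c_0Ts^3}=\e^{2sv}>2\e^{sv}.
\]
By the Paley--Zygmund inequality and \eqref{eq:mgf}, which applies because $2s\le1$,
\[
\pp[X>v]\ge\pp\Big[\e^{sX}\ge\tfrac12\ee[\e^{sX}]\Big]\ge\frac{\ee[\e^{sX}]^2}{4\,\ee[\e^{2sX}]}\ge c\exp\big(-C(ds^2+Ts^3)\big).
\]
Finally $Ts^3\le Cv^{3/2}T^{-1/2}$, and $ds^2\le CAvT^{-1/3}\le CAv^{3/2}T^{-1/2}$. This proves \eqref{eq:lower}. \qed

\subsection{Proof of Corollary \ref{cor:sharp}}

Let $Y=X_+/(u\sigma)$. For $\lambda>0$, apply Theorem \ref{thm:mgf} and \eqref{eq:taylor} with $s=\lambda u^{1/2}/\sigma$, which tends to $0$. Since $\e^{sX}\le\e^{sX_+}\le1+\e^{sX}$, we find
\[
u^{-3/2}\log\ee\big[\exp(\lambda u^{3/2}Y)\big]\to\tfrac13\lambda^3 .
\]
For $\lambda\le0$ the limit is $0$, because $Y\ge0$ and $Y\to0$ in probability by \eqref{eq:upper}. The limit $\frac13(\lambda_+)^3$ is finite and differentiable on $\rr$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y$ satisfies a large deviation principle with speed $u^{3/2}$ whose rate is the Legendre transform of this limit. The rate at $a\ge0$ is $\frac23a^{3/2}$, and the claim follows. \qed

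\section{Results for the ASEP}\label{sec:asep}

We prove Theorem \ref{thm:asep} using the graphical construction. Each edge of $\zz$ has a Poisson clock of rate $L+R$. Each ring is independently marked as a left jump with probability $L/(L+R)$, and otherwise as a right jump. Almost surely, infinitely many clocks on each side of the origin are silent up to time $\tau$. So $J_\tau(z)$ and $Q(\tau)$ depend on only finitely many sites and rings. In particular their laws are continuous in the initial densities and the rates. As our constants are uniform, we may assume $R>0$. Recall that
\begin{equation}\label{eq:meanJ}
\ee[J_\tau(z)]=-b(1-b)T-bz .
\end{equation}

\subsection{The current}

Let $\delta_1=\eps L$, $\delta_2=\eps R$, $y=\lfloor\tau/\eps\rfloor$ and $x=y+z$. We use the following result of Aggarwal \cite[Theorem 3 and Corollary 4]{Agg17}. For fixed $a_1,a_2$, as $\eps\to0$ the variable $H^{(a_1,a_2)}$ converges in law to the current $J_\tau(z)$ for Bernoulli data of density $a_1$ on $(-\infty,0]$ and $a_2$ on $(0,\infty)$.

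Take $b_2=b$ and define $b_1$ by \eqref{eq:stat}. For fixed small $\gamma>0$ and all small $\eps$, monotonicity gives $H^{(b-\gamma,b)}\le H^{(b_1,b)}\le H^{(b,b)}$. Letting $\eps\to0$ and then $\gamma\to0$ shows that $H^{(b_1,b)}$ converges in law to the stationary current. By \eqref{eq:gap} and \eqref{eq:meanJ},
\[
y(1-\kappa)\to(L-R)\tau,\qquad x_0-y\to z_0,\qquad\mu\to\ee[J_\tau(z)].
\]
Theorem \ref{thm:main} applies with $\mfa/2$ in place of $\mfa$, and its estimates pass to the limit. For \eqref{eq:lower} we apply it at $2v$ and adjust the constants.

\subsection{The second class particle}

We compare two densities as in \cite{BS09}. Exchanging particles with holes and reflecting space replaces $(b,Q)$ by $(1-b,-Q)$. So it suffices to bound $\pp[Q(\tau)>z]$ for $z=\lfloor z_0+u\rfloor$. Put $\gamma=\mfa u/(4T)$ and $v=\gamma u/8$. If $v\le2$, then $u^3/T^2\le C$ and there is nothing to prove. So assume $v>2$, which forces $u>4$.

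Couple Bernoulli configurations $\xi\le\eta$ of densities $b$ and $b+\gamma$, and then set $\xi_0=0$ and $\eta_0=1$. Number their discrepancies from left to right, giving the label $0$ to the one at the origin. The second class particle added to $\xi$ at the origin always sits on a discrepancy. Let $\lambda$ be its label at time $\tau$.

Condition on the ring times and on the evolutions of $\xi$ and $\eta$. As in Proposition \ref{prop:compare}, the marks of rings between two discrepancies keep their law. Each such ring acts on the label by a kernel that is reversible for the weights $(R/L)^j$, $j\in\zz$. The argument of Lemma \ref{lem:block} gives $\pp[\lambda=j]\le(R/L)^j$. Hence $\pp[\lambda\ge v]\le C\e^{-cv}$.

If $Q(\tau)>z$ and $\lambda<v$, the current of $\eta$ minus that of $\xi$ is at least $-v$. Undoing the modification at the origin changes each current by at most $1$. By \eqref{eq:meanJ}, the means of the two stationary currents differ by
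\[
-\gamma(z-z_0)+T\gamma^2\le-\tfrac12\gamma u=-4v .
\]
So the two centered currents differ by at least $3v-2>2v$, and one of them exceeds $v$ in absolute value. For both densities, $z$ is within $u$ of the characteristic point. Since $v=\mfa u^2/(32T)$ and $u\le T$, each of $v^{3/2}T^{-1/2}$, $v^2/u$ and $v$ is at least $cu^3/T^2$. The estimate \eqref{eq:upper} for the current now gives \eqref{eq:Q}. \qed

\end{document}
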